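# A Universal Accuracy Threshold for Majority Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents receive independent signals about a binary state and then repeatedly adopt the majority opinion of their neighbors. Tamuz and Tessler conjectured that the state can be recovered from the limiting opinions on every large bounded-degree network. We prove this whenever signals are correct with probability at least 0.779. The threshold does not depend on degrees, growth, expansion or symmetry. On any network with $n$ agents and maximum degree $\Delta$, most agents are correct in every round after the initial one, except with probability $e^{-\Omega(n/\Delta)}$. Some threshold is necessary for this conclusion, since it fails on bounded-degree networks at accuracy $2/3$. A universal threshold also exists when agents update asynchronously.

## 1 Introduction

Members of a group often talk to each other before they vote. If they voted on their private information alone, Condorcet's jury theorem would make a large majority almost certainly right. Conversation removes the independence behind that theorem. An agent who follows the majority of her friends counts some signals many times and others not at all, so a few early mistakes may spread widely.

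Which networks are safe from this? Berger (2001) found arbitrarily large networks in which eighteen agents can determine everyone's opinion, but these networks contain agents with very many neighbors. Tamuz and Tessler (2015) conjectured that information is always retained when degrees are bounded. They proved this for networks of uniformly slow growth, provided that signal accuracy exceeds a threshold depending on the degree bound and the growth function.

In this work, we show that a single threshold serves all networks. Let $p_0=0.7789\ldots$ be the root in $(1/2,1)$ of
$$3p^2-2p^3=\tfrac78 .$$
If signals are correct with probability $p>p_0$, the majority stays correct forever with probability at least $1-e^{-cn/\Delta}$, where $c>0$ depends only on $p$. This proves the conjecture for $p>p_0$. It also relaxes bounded degree to $\Delta=o(n)$, a hypothesis that cannot be dropped. The same threshold works on infinite amenable networks of bounded degree.

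The intuition is that an error can only spread by using up links between wrong and right agents. An initially wrong agent with $d$ neighbors supplies $d$ such links, which suggests that the required accuracy must rise with degree. But after one round, she is wrong with probability exponentially small in $d$. The expected supply of links per agent is then bounded independently of the network.

Accuracy cannot be dispensed with. We construct bounded-degree networks on which, for every $p\le 2/3$, a bounded group of mistaken agents sets off a cascade that reverses the vote. The critical accuracy for a correct vote on all bounded-degree networks is therefore an absolute constant between $2/3$ and $0.779$.

Finally, we treat agents who update at independent Poisson times. There is then no common first round, and a well-connected agent can hold a wrong opinion while others copy it. We bound the total effect of such agents and obtain a universal threshold of $0.98$.

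We do not settle the conjecture for every $p$. Below the thresholds, our positive results require large minimum degree. Our cascade shows that the majority vote can fail, and it does not show that every estimator fails.

### 1.1 Related Literature

Mossel, Neeman, and Tamuz (2014) introduced the question of information aggregation under majority dynamics. They show that aggregation holds for every $p>1/2$ when all automorphism orbits of the network are large. They also treat $d$-regular spectral expanders with initial bias of order at least $d^{-1/2}$. In the other direction, they give for every $p$ a family with linear maximum degree on which the vote fails.

The closest work is Tamuz and Tessler (2015), whose conjecture and theorem for slowly growing networks we state in Section 2.2. They also prove retention for every $p>1/2$ on invariant random subgraphs of slowly growing quasi-transitive graphs. Another line of research studies random networks, including Benjamini et al. (2016), Gärtner and Zehmakan (2018), and Goel and Sah (2026). These results use growth, symmetry, expansion or randomness of the network, none of which we assume. Golub and Jackson (2010) study the corresponding question for linear averaging. Feldman et al. (2014) study a variant in which agents start without a declared opinion, and our results do not cover that variant.

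Several of our tools are known. The link count in Claim 1 is a version of the energy argument of Goles and Olivos (1980). It is standard in the study of irreversible dynamic monopolies (Zaker, 2012; Khoshkhah, Soltani, and Zaker, 2012). Applied to the initial opinions, it gives only a threshold of the form $1-\Theta(1/\Delta)$. What is new is the removal of the degree dependence, in both update models. Our concentration bound uses the inequality of Finner (1992); see also Gavinsky et al. (2015). The traveling front in Section 4 borrows the idea of spatial coupling from coding theory (Kudekar, Richardson, and Urbanke, 2011). Related fronts appear in majority bootstrap percolation (Mitsche, Pérez-Giménez, and Prałat, 2017), where errors are permanent by assumption.

## 2 Theoretical Setting

### 2.1 Model

A hidden state $S$ is uniform on $\{-1,+1\}$. Agents are the vertices of an undirected graph $G=(V,E)$, which is finite with $n=|V|$ unless stated otherwise. Agent $v$ observes the set $N(v)$ of her neighbors.

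As in the papers above, we avoid ties by allowing self-loops and assuming that each degree $d_v=|N(v)|$ is odd. Thus an agent with an even number of other neighbors also counts her own opinion. Let $\Delta=\max_v d_v$.

Each initial opinion $x_0(v)$ equals $S$ with probability $p\in(1/2,1)$, independently across agents given $S$. We write $q=1-p$ and consider two ways of updating.

- In the *synchronous* model, $x_{t+1}(v)$ is the majority of the opinions $x_t(u)$, $u\in N(v)$.
- In the *asynchronous* model, each agent has an independent Poisson clock of rate one. When it rings, she adopts the current majority opinion in $N(v)$.

An agent is *wrong* when her opinion differs from $S$. Let $W_t$ be the set of agents who are wrong at time $t$. Updating is synchronous until Section 5, and we write
$$\mathcal W=\bigcup_{t\ge1}W_t$$
for the set of agents who are ever wrong after round $0$.

### 2.2 Retention of Information

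On a finite network the limits $x_\infty(v)=\lim_t x_{2t}(v)$ exist. On an infinite network we take the lower limit. Let $\delta(G,p)$ be the infimum of the error probabilities of estimators of $S$ based on $(x_\infty(v))_{v\in V}$.

**Conjecture** (Tamuz and Tessler, 2015). *If $G_1,G_2,\ldots$ are finite connected networks of uniformly bounded degree whose sizes tend to infinity, then $\delta(G_j,p)\to0$ for every $p>1/2$.*

Their theorem assumes that degrees are at most $d$ and that every sphere of radius $r$ has at most $f(r)$ vertices, where
$$\sum_r f(r)\Big(\frac{d-1}{d+1}\Big)^r<\infty .$$
It gives the conclusion for $p$ above a threshold that depends on $f$ and $d$.

We will bound the probability that $|\mathcal W|\ge n/2$. Outside this event, a majority vote is correct in every round $t\ge1$, and so is the majority of the limiting opinions.

## 3 Results

**Theorem 1.** *Suppose that either*

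*(a) $p>p_0$, or*

*(b) $p>1/2$ and every degree is at least $D(p)=C\beta^{-2}\log(2/\beta)$, where $\beta=2p-1$ and $C$ is a sufficiently large absolute constant.*

*There is $c>0$, depending only on $p$, such that on every such finite network*
$$\delta(G,p)\ \le\ \mathbb P\big[|\mathcal W|\ge n/2\big]\ \le\ e^{-cn/\Delta}.$$

The order $n/\Delta$ of the exponent in the second inequality is optimal. Take disjoint stars with $\Delta$ leaves each. With probability $q^{n/(\Delta+1)}$ all centers start wrong, and then every leaf is wrong in every odd round. Berger's networks show that $\delta(G,p)$ need not tend to zero without a restriction on $\Delta$.

The proof, in Appendix A.1, rests on the deterministic inequality
$$|\mathcal W|\le\sum_{v\in W_1}(d_v+1).$$
An agent of degree $d$ contributes
$$\kappa_d=(d+1)\,\mathbb P[\mathrm{Bin}(d,q)>d/2]$$
to the expectation of the right side. Table 1 shows these contributions just above the threshold. Degree three is the worst case there, and $p_0$ is the accuracy at which $\kappa_3=1/2$.

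| $d$ | 1 | 3 | 5 | 7 | 9 | 11 |
|---|---|---|---|---|---|---|
| $\kappa_d$ | 0.440 | 0.496 | 0.447 | 0.369 | 0.291 | 0.224 |

*Table 1: Expected contribution of an agent of degree $d$ when $p=0.78$.*

The argument can be localized. For a finite set $F\subseteq V$, let $\partial F$ be the set of edges with exactly one endpoint in $F$. An infinite network is *amenable* if $\inf_F|\partial F|/|F|=0$. This includes every bounded-degree network in which the balls around one vertex grow subexponentially.

**Corollary 1.** *Under (a) or (b), $\delta(G,p)=0$ for every infinite connected amenable network of bounded degree.*

## 4 Agents with Less Accurate Signals

Theorem 1 asks for more than the condition $p>1/2$ of the jury theorem. In this section, we show that more is needed even when degrees are bounded.

### 4.1 Network Design

There are two kinds of agents, *hubs* and *voters*, and every link joins a hub to a voter. The hubs form layers $H_1,\ldots,H_L$ of sizes $m_\ell=m_0+\ell$. Here $m_0$ and a second parameter $K$ are large constants, while $L\ge9$ tends to infinity.

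For each $k\in\{3,5\}$ and each run of $k$ consecutive layers $H_\ell,\ldots,H_{\ell+k-1}$, we create a *$k$-block* of voters. It consists of $w_kK$ batches of $m_\ell$ voters, where $w_3=5$ and $w_5=1$. Each batch is joined by a perfect matching to the first $m_\ell$ hubs of each of the $k$ layers. Appendix A.2 specifies the matchings.

Every voter in a $k$-block has exactly $k$ neighbors. Every hub has at most $20K$ neighbors, and we add a self-loop if that number is even.

### 4.2 Results

**Theorem 2.** *The parameters $K$, $m_0$ and the matchings can be chosen so that the following holds for some $\gamma>0$, all large $L$, and every $p\in(1/2,2/3]$. With probability at least $\gamma$, at least 99% of the agents are wrong in every sufficiently late odd round.*

Two forces drive the result. First, the initially wrong hubs support one another. A wrong hub contributes one wrong opinion to each of her voters, and this is enough for most of them to repeat it back to her. Second, this persistent minority helps a front of errors to advance. If the preceding layers are almost entirely wrong, the minority in the following layers tips the current layer. Only the first four layers need to be unlucky.

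Let $p^*$ be the infimum of the accuracies above which, along every bounded-degree sequence with $n\to\infty$, the vote is correct in all rounds $t\ge1$ with probability tending to one. Theorems 1 and 2 give
$$\tfrac23\ \le\ p^*\ \le\ p_0<0.779 .$$

## 5 Agents with Asynchronous Updates

Under asynchronous updating, an initially wrong agent keeps her opinion until her clock first rings. In the meantime she helps errors spread regardless of her degree, so the argument of Section 3 does not apply. Nevertheless, the threshold is again universal.

**Theorem 3.** *In the asynchronous model, suppose that either (a) $p\ge0.98$, or (b) $p>1/2$ and every degree is at least a sufficiently large constant $D'(p)$. Then*
$$\mathbb P\Big[\Big|\bigcup_{t\ge0}W_t\Big|\ge n/2\Big]\le \frac{C_p\,\Delta}{n},$$
*where $C_p$ depends only on $p$. The same bound holds for $\delta(G,p)$.*

The proof, in Appendix A.3, compares each agent's wrong neighbors who have not yet updated with an allowance that is proportional to her degree and decays over time. Neighbors within the allowance can enlarge the supply of links only by a bounded factor. Those beyond it add a bounded expected amount per agent, whatever her degree.

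## 6 Concluding Discussion

With sufficiently accurate signals, majority dynamics retains information on every finite network in which no agent is linked to a positive fraction of the population. The required accuracy is an absolute constant, and for the majority vote this constant is at least $2/3$.

Two questions remain. First, we do not know the exact value of $p^*$. The upper bound allows every link available after the first round to be converted into a new error, and a cascade may not be able to achieve this. Second, the boundary term in our link count is too large on general infinite networks. We do not know whether a degree-independent threshold exists without amenability.

# Appendix

## A Proofs

### A.1 Bounding Errors under Synchronous Updates

We first bound the number of agents who are ever wrong in terms of the first round. We then compute the mean of this bound and show that it is concentrated. Let
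$$Y_v=(d_v+1)\,\mathbf 1\{v\in W_1\}.$$

**Claim 1.** *For every locally finite network, all initial opinions, and every finite $F\subseteq V$,*
$$|\mathcal W\cap F|\le\sum_{v\in F}Y_v+|\partial F|.$$

*Proof.* Let $\tau(v)$ be the first round $t\ge1$ in which $v$ is wrong, with $\tau(v)=\infty$ if there is none. Set
$$\varphi(v)=\#\{u\in N(v):\tau(u)<\tau(v)\}-\#\{u\in N(v):\tau(u)>\tau(v)\}.$$
If $2\le\tau(v)<\infty$, at least $(d_v+1)/2$ members of $N(v)$ were wrong in round $\tau(v)-1\ge1$. Hence $\varphi(v)\ge1$. If $\tau(v)=1$, then $\varphi(v)\ge-d_v$.

Now sum $\varphi$ over $A=\mathcal W\cap F$. An edge with both endpoints in $A$ contributes $0$. An edge from $A$ to $F\setminus A$ contributes $-1$, and an edge leaving $F$ contributes at most $1$. Therefore
$$|A\setminus W_1|-\sum_{v\in W_1\cap F}d_v\le|\partial F|.$$
Adding $|W_1\cap F|$ to both sides and rearranging gives the claim. ∎

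For odd $d$, let $g_d=\mathbb P[\mathrm{Bin}(d,q)>d/2]$. Then $\mathbb EY_v=\kappa_{d_v}$, where $\kappa_d=(d+1)g_d$.

**Claim 2.** *We have $g_{d+2}\le4pq\,g_d$. If $p>p_0$, then $\sup_d\kappa_d<1/2$. For any $p>1/2$, we have $\kappa_d\le1/4$ whenever $d\ge D(p)$.*

*Proof.* Let $d=2k+1$. Two additional votes change the majority only if they agree and the existing margin is one vote against them. Thus
$$g_d-g_{d+2}=(p-q)\binom{2k+1}{k}(pq)^{k+1}.$$
Increasing $k$ by one multiplies the right side by $\frac{2(2k+3)}{k+2}\,pq<4pq$. Since $g_d\to0$, summing these differences gives $g_{d+2}\le4pq\,g_d$. In particular,
$$g_d\le q\,(4pq)^{(d-1)/2}.\tag{1}$$

Each $\kappa_d$ increases with $q$. We have $\kappa_3=4(3q^2-2q^3)$, which equals $1/2$ at $p=p_0$. At $q=2/9$,
$$\kappa_1=\frac49,\qquad\kappa_3=\frac{368}{729}>\frac12,\qquad\kappa_5=\frac{27072}{59049}<\frac12 .$$
So $p>p_0$ implies $q<2/9$, and then $\kappa_1,\kappa_3,\kappa_5<1/2$. It also implies $4pq<3/4$. For $d\ge5$ this gives
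$$\frac{\kappa_{d+2}}{\kappa_d}\le\frac{d+3}{d+1}\cdot\frac34\le1 .$$

Finally, $4pq=1-\beta^2$, so (1) gives $\kappa_d\le\frac12(d+1)e^{-\beta^2(d-1)/2}$. This is at most $1/4$ for $d\ge C\beta^{-2}\log(2/\beta)$ when $C$ is large. ∎

We use the following form of Finner's (1992) inequality. Suppose $f_1,\ldots,f_m$ are nonnegative functions of independent random variables, and each variable enters at most $\Delta$ of the functions. Then
$$\mathbb E\prod_jf_j\le\prod_j\big(\mathbb Ef_j^\Delta\big)^{1/\Delta}.$$

**Claim 3.** *There is $c_0>0$, depending only on $p$, such that for every finite $F$ and $0<\varepsilon\le1$,*
$$\mathbb P\Big[\sum_{v\in F}Y_v\ge\sum_{v\in F}\kappa_{d_v}+\varepsilon|F|\Big]\le e^{-c_0\varepsilon^2|F|/\Delta}.$$

*Proof.* Let $\lambda_0=-\frac14\log(4pq)>0$. By (1), there is a finite $C_0\ge1/(2\lambda_0)$ such that
$$\tfrac12(d+1)^2e^{\lambda_0(d+1)}g_d\le C_0\quad\text{for all odd }d.$$
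Since $e^x\le1+x+x^2e^x/2$ for $x\ge0$, every $0<\lambda\le\lambda_0$ satisfies
$$\mathbb Ee^{\lambda Y_v}=1+g_{d_v}\big(e^{\lambda(d_v+1)}-1\big)\le\exp(\lambda\kappa_{d_v}+C_0\lambda^2).$$

The events that agents are initially wrong are independent, and each enters at most $\Delta$ of the $Y_v$. Apply Finner's inequality to the functions $e^{\lambda Y_v/\Delta}$, followed by Markov's inequality. The probability in the claim is at most
$$\exp\Big(-\frac{|F|}{\Delta}(\lambda\varepsilon-C_0\lambda^2)\Big).$$
Take $\lambda=\varepsilon/(2C_0)$ and $c_0=1/(4C_0)$. ∎

*Proof of Theorem 1.* By Claim 2, there is $\varepsilon>0$ depending only on $p$ such that $\kappa_{d_v}\le1/2-\varepsilon$ for every $v$. Claims 1 and 3 with $F=V$ give
$$\mathbb P[|\mathcal W|\ge n/2]\le e^{-c_0\varepsilon^2n/\Delta}.$$
Every $v\notin\mathcal W$ has $x_\infty(v)=S$, so this also bounds the error of the majority of the limiting opinions. ∎

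*Proof of Corollary 1.* Take the same $\varepsilon$ and finite sets $F_j$ with $|\partial F_j|/|F_j|\to0$. The network is infinite and connected, so $|\partial F_j|\ge1$ and hence $|F_j|\to\infty$.

Once $|\partial F_j|\le\varepsilon|F_j|/2$, Claims 1 and 3 give
$$\mathbb P\big[|\mathcal W\cap F_j|\ge|F_j|/2\big]\le e^{-c_0\varepsilon^2|F_j|/(4\Delta)}.$$
Thus the majority of the limiting opinions in $F_j$ has error probability tending to zero. ∎

### A.2 Cascades with Less Accurate Signals

Consider the network of Section 4.1. We first choose matchings under which sets of hubs behave as if they were independent. We then show that most initial errors persist, and finally that they spread.

Fix $\varepsilon=10^{-4}$, $\eta=10^{-9}$, and an integer $K\ge1000/\eta^2$. Take $m_0$ large enough that
$$m_0\ge40/\eta,\qquad\sum_{\ell\ge1}e^{-2\varepsilon^2(m_0+\ell)}\le\tfrac12 .$$
The *density* of a set of hubs in layer $\ell$ is the fraction of $H_\ell$ that it contains.

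**Claim 4.** *The matchings can be chosen so that the following holds for every block and every choice of subsets $A_j\subseteq H_j$ of its layers. The fraction of its voters whose neighbors all lie in $\bigcup_jA_j$ is within $\eta$ of $\prod_j|A_j|/m_j$.*

*Proof.* Consider a $k$-block with batches of size $m$ and with $b=w_kKm$ voters. Choose its matchings independently and uniformly. First fix subsets $A_j$ of the first $m$ hubs of each layer. The number of voters in question has mean $b\prod_j(|A_j|/m)$.

Reveal the $kb$ links one at a time. Exchanging two voters' partners in one matching changes the count by at most $2$, so each step changes its conditional expectation by at most $2$. By Azuma's inequality, the probability of a deviation of at least $\eta b/2$ is at most
$$2e^{-\eta^2b/(32k)}\le2e^{-6m}.$$
There are at most $2^{5m}$ choices of subsets, so some choice of matchings works for all of them.

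Each layer of the block has at most $m+4$ hubs. Restricting an arbitrary $A_j\subseteq H_j$ to the first $m$ hubs changes its relative size by at most $4/m_0$. The product therefore changes by at most $20/m_0\le\eta/2$. ∎

Fix such matchings. Let $U$ be a set of hubs, let $\ell$ be a layer, and let $j_3,j_5$ be integers. Call a voter in a $k$-block that meets $H_\ell$ *favorable* if at least $j_k$ of her $k-1$ neighbors outside $H_\ell$ lie in $U$.

For such a block $B$, write $w_B=w_k$. Let $f_B$ be the probability that at least $j_k$ of $k-1$ independent events occur, where their probabilities are the densities of $U$ in the other layers of $B$.

**Claim 5.** *Suppose that*
$$\sum_Bw_B\big(f_B-\tfrac12\big)\ge\tfrac1{20},\tag{2}$$
*where the sum is over the blocks meeting $H_\ell$. Then every $T\subseteq H_\ell$ of density at least $\varepsilon/2$ contains a hub for whom more than half of the adjacent voters are favorable.*

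*Proof.* Let $z$ be the density of $T$. Give each voter adjacent to $T$ a score of $+1/2$ if she is favorable and $-1/2$ otherwise. It suffices to show that the total score is positive.

In a block $B$, there are at most $16$ patterns of membership in $U$ for a voter's other neighbors. Applying Claim 4 to each pattern, the score of $B$ is at least $|B|\,[z(f_B-1/2)-8\eta]$.

The ratio $|B|/(w_BKm_\ell)$ lies in $[1-4/m_0,1]$, and $\sum_Bw_B\le20$. Hence the total score is at least
$$Km_\ell\Big[\frac z{20}-20\Big(8\eta+\frac2{m_0}\Big)\Big]>0 .\qquad∎$$

Each $f_B$ is nondecreasing and $1$-Lipschitz in each of at most four densities. Lowering all densities by at most $2\varepsilon$ thus lowers the left side of (2) by at most $160\varepsilon=0.016$. It is therefore enough to check that the left side is at least $2/27$ at idealized densities that exceed the true ones by at most $2\varepsilon$.

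Say that $U$ *carries* a voter if a majority of her neighbors lie in $U$. Let $\Phi(U)$ be the set of hubs for whom more than half of the adjacent voters are carried by $U$. The map $\Phi$ is monotone, and
$$U\subseteq W_t\quad\Longrightarrow\quad\Phi(U)\subseteq W_{t+2}.\tag{3}$$
A self-loop does not affect (3), because a strict majority of an even number of voters has a margin of at least two.

Let $\mathcal E$ be the event that all hubs in the first four layers are initially wrong, and that the initially wrong hubs have density at least $1/3-\varepsilon$ in every other layer. Since $q\ge1/3$, independence and Hoeffding's inequality give
$$\mathbb P[\mathcal E]\ge\gamma:=\tfrac12\,3^{-(4m_0+10)} .$$

**Claim 6.** *On $\mathcal E$, there is a set $U_0$ of initially wrong hubs with $U_0\subseteq\Phi(U_0)$ that omits at most $\varepsilon m_\ell$ of the initially wrong hubs in each layer $\ell$.*

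*Proof.* Start with all initially wrong hubs. As long as the current set $U$ contains a hub outside $\Phi(U)$, remove one such hub.

Suppose that at some step, for the first time, a layer $\ell$ has lost $\lfloor\varepsilon m_\ell\rfloor$ hubs. Let $T$ be the set of these hubs and let $U$ be the current set. Then $T$ has density at least $\varepsilon/2$, and $U$ has density at least $1/3-2\varepsilon$ in every layer.

Use the thresholds $j_k=(k-1)/2$. Just before a hub $h\in T$ was removed, the current set contained $U\cup\{h\}$, so it carried every favorable neighbor of $h$. Since $h$ was removed, at most half of the voters adjacent to $h$ are favorable.

At idealized density $1/3$, the value of $f_B$ is $5/9$ for a $3$-block and $11/27$ for a $5$-block. The number of $k$-blocks meeting $H_\ell$ is $b_k=\min\{k,\ell,L-\ell+1\}$, so $b_3\ge\frac35b_5$. The idealized left side of (2) is
$$5b_3\Big(\frac59-\frac12\Big)+b_5\Big(\frac{11}{27}-\frac12\Big)\ge\frac2{27}\,b_5\ge\frac2{27}.$$
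This contradicts Claim 5. The removals therefore stop at a set with the required properties. ∎

By monotonicity, the iterates $\Phi^r(U_0)$ increase to a set $U^*$ with $\Phi(U^*)=U^*$. By (3), all hubs in $U^*$ are wrong in every sufficiently late even round.

**Claim 7.** *On $\mathcal E$, the set $U^*$ has density at least $1-\varepsilon$ in every layer $\ell\le L-4$.*

*Proof.* We use induction on $\ell$. Claim 6 covers $\ell\le4$ and gives density at least $1/3-2\varepsilon$ in every layer.

Let $5\le\ell\le L-4$, and suppose that $T=H_\ell\setminus U^*$ has density greater than $\varepsilon$. Use $U=U^*$ and the thresholds $j_k=(k+1)/2$, so that every favorable voter is carried by $U^*$.

The idealized densities are $1$ in earlier layers and $1/3$ in later layers. For the three $3$-blocks meeting $H_\ell$, the values of $f_B$ are $1,\frac13,\frac19$. For the five $5$-blocks, they are $1,1,\frac59,\frac7{27},\frac19$. The idealized left side of (2) is
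$$5\Big(\frac{13}9-\frac32\Big)+\Big(\frac{79}{27}-\frac52\Big)=\frac4{27}.$$
By Claim 5, some hub of $T$ belongs to $\Phi(U^*)=U^*$, a contradiction. ∎

*Proof of Theorem 2.* Degrees are at most $20K+1$. Work on $\mathcal E$, and consider a $k$-block within the first $L-4$ layers whose batches have size $m$.

By Claim 7, its layers contain at most $5\varepsilon(m+4)\le6\varepsilon m$ hubs outside $U^*$. Each of them has at most $w_kK$ neighbors in the block. So $U^*$ carries all but a fraction $6\varepsilon$ of the block's voters, and the carried voters are wrong in every sufficiently late odd round.

As $L\to\infty$, the remaining blocks contain a vanishing fraction of the agents, and the fraction of agents who are hubs tends to $1/(6K+1)$. Hence at least 99% of all agents are wrong in those rounds. ∎

### A.3 Bounding Errors under Asynchronous Updates

Let $I_t$ be the set of initially wrong agents whose clocks have not rung by time $t$. Let $R_t$ be the set of agents who have chosen the wrong opinion at some ring up to time $t$. These sets are disjoint, $R_t$ increases with $t$, and $W_t\subseteq I_t\cup R_t$. It therefore suffices to bound $|I_0|+|R_\infty|$.

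Write
$$i_v(t)=|N(v)\cap I_t|,\qquad r_v(t)=|N(v)\cap R_t|,$$
and let $Q_t$ be the number of edges between $R_t$ and its complement. Define a process $J$ that starts at zero and jumps by $2i_v(t-)$ when an agent $v$ joins $R$ at time $t$.

Just before $v$ joins, $2r_v+2i_v\ge d_v+1$. Her arrival changes $Q$ by at most $d_v-2r_v\le2i_v-1$. Summing over arrivals gives
$$Q_t+|R_t|\le J_t.\tag{4}$$

Fix $\theta_0\in(q,1/2)$, and define
$$\theta(t)=\theta_0e^{-t/2},\qquad\xi_v(t)=\big(i_v(t)-\theta(t)d_v\big)_+,\qquad X_v=\int_0^\infty\frac{2\xi_v(t)}{(1-2\theta(t))^5}\,dt .$$
Let $\sigma$ be the first time that $J_t\ge n$, with $\sigma=\infty$ if there is none.

**Claim 8.** *There is a random variable $\bar M\ge0$ with $\mathbb P[\bar M\ge x]\le6\Delta n/x^2$ for all $x>0$, such that for all finite $t\le\sigma$,*
$$J_t\le(1-2\theta_0)^{-4}\bar M+\sum_vX_v .$$

*Proof.* Call $v\notin R_t$ *eligible* if a majority of $N(v)$ is currently wrong. Clocks have rate one, so
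$$M_t=J_t-\int_0^t\sum_{v\text{ eligible at }s}2i_v(s)\,ds$$
is a martingale. Its jumps are those of $J$ and are at most $2\Delta$. Up to time $\sigma$ they sum to at most $n+2\Delta\le3n$, so the stopped martingale has quadratic variation at most $6\Delta n$. Doob's inequality gives the stated tail bound for $\bar M=\sup_{t\le\sigma}M_t$.

An eligible agent has $d_v<2r_v+2i_v$. Hence
$$i_v\le\theta d_v+\xi_v\le2\theta r_v+2\theta i_v+\xi_v,$$
which rearranges to $i_v\le(2\theta r_v+\xi_v)/(1-2\theta)$. Moreover, $\sum_{v\notin R_t}r_v(t)=Q_t\le J_t$ by (4). For $t\le\sigma$ we obtain
$$J_t\le\bar M+\int_0^t\Big(\frac{4\theta(s)}{1-2\theta(s)}J_s+\frac{2\sum_v\xi_v(s)}{1-2\theta(s)}\Big)ds .$$
Since $\theta'=-\theta/2$,
$$\exp\int_s^\infty\frac{4\theta(u)}{1-2\theta(u)}\,du=(1-2\theta(s))^{-4}.$$
Grönwall's inequality now gives the claim. ∎

**Claim 9.** *For every $v$,*
$$\mathbb EX_v\le\frac{q}{\theta_0(\theta_0-q)}\cdot\frac{(1-2\theta_0)^{-4}-1}{8}.\tag{5}$$
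*The mean $\mathbb EX_v$ depends on the network only through $d_v$, and it tends to zero as $d_v\to\infty$. Finally, $\operatorname{Var}(\sum_vX_v)\le C_1\Delta n$, where $C_1$ depends only on $q$ and $\theta_0$.*

*Proof.* Write $d=d_v$, $\theta=\theta(t)$ and $\mu=qe^{-t}$. Then $i_v(t)\sim\mathrm{Bin}(d,\mu)$, and
$$\frac{\mu}{\theta-\mu}\le\frac{q\,e^{-t/2}}{\theta_0-q}.\tag{6}$$
Put $y=i_v(t)-\mu d$ and $a=(\theta-\mu)d>0$. Then $\xi_v(t)=(y-a)_+\le y^2/(4a)$. Since $\mathbb Ey^2\le\mu d$,
$$\mathbb E\xi_v(t)\le\frac{\mu}{4(\theta-\mu)}\le\frac{q\,e^{-t/2}}{4(\theta_0-q)} .$$
Integrating, with the substitution $\theta=\theta_0e^{-t/2}$, gives (5).

For fixed $t$, Hoeffding's inequality gives $\mathbb E\xi_v(t)\le d\,e^{-2(\theta-\mu)^2d}$, which tends to zero as $d\to\infty$. By dominated convergence, so does $\mathbb EX_v$.

For the variance, use $\xi_v^2\le\min\{y^2,y^4/(16a^2)\}$ and $\mathbb Ey^4\le3(\mu d)^2+\mu d$. These yield
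$$\mathbb E\xi_v(t)^2\le\frac{3\mu^2}{16(\theta-\mu)^2}+\min\Big\{\mu d,\frac{\mu}{16(\theta-\mu)^2d}\Big\}\le\frac{3\mu^2}{16(\theta-\mu)^2}+\frac{\mu}{4(\theta-\mu)},$$
where the last step bounds a minimum by a geometric mean. By (6), this is $O(e^{-t/2})$ uniformly in $d$. Minkowski's inequality then gives $\mathbb EX_v^2\le C_1$.

Each $X_v$ is a function of independent data indexed by $u\in N(v)$, namely whether $u$ starts wrong and when her clock first rings. Let $X_v^A$ denote the component of $X_v$ indexed by $A\subseteq V$ in the orthogonal Hoeffding decomposition. It vanishes unless $A\subseteq N(v)$, and a nonempty $A$ lies in at most $\Delta$ of the sets $N(v)$. By the Cauchy–Schwarz inequality,
$$\operatorname{Var}\Big(\sum_vX_v\Big)=\sum_{A\ne\emptyset}\mathbb E\Big(\sum_vX_v^A\Big)^2\le\Delta\sum_v\operatorname{Var}(X_v)\le C_1\Delta n .\qquad∎$$

*Proof of Theorem 3.* In case (a), take $\theta_0=1/6$. Since $q\le1/50$, inequality (5) gives
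$$q+\mathbb EX_v\le\frac1{50}+\frac9{11}\cdot\frac{65}{128}<0.44 .$$
In case (b), take $\theta_0=(q+1/2)/2$ and use Claim 9 to choose $D'(p)$ so that $\mathbb EX_v\le(1/2-q)/2$ whenever $d_v\ge D'(p)$. In both cases there is $\varepsilon>0$, depending only on $p$, such that $q+\mathbb EX_v\le1/2-3\varepsilon$ for all $v$.

By Chebyshev's inequality and Claims 8 and 9, the following three inequalities hold together with probability at least $1-C_p\Delta/n$:
$$|I_0|<(q+\varepsilon)n,\qquad\sum_vX_v<\sum_v\mathbb EX_v+\varepsilon n,\qquad(1-2\theta_0)^{-4}\bar M<\varepsilon n .$$
On this event, Claim 8 gives $J_t<(1/2-q-\varepsilon)n$ for all finite $t\le\sigma$. Hence $\sigma=\infty$, and (4) gives $|I_0|+|R_\infty|<n/2$.

Thus fewer than half of the agents are ever wrong, and the majority of the limiting opinions equals $S$. ∎
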